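# A short proof of the Alspach–Tong theorem, with the exact constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p>2$, Alspach and Tong defined spaces $Y_n$ normed by partitions and weights, and proved that their distance to the subspaces of $L_p$ tends to infinity. We give a short direct proof, which uses only tensor products of two vectors, the triangle inequality, and an average over signs. We also find that the distance is exactly $2^{n/p}$. The previous lower bound was $n^{1/(2p)}$.

## 1. Statement and background

Fix $2<p<\infty$. Scalars are real and $L_p=L_p[0,1]$. For a Banach space $X$, let $c_p(X)$ be the infimum of $\|T\|\,\|T^{-1}\|$ over all isomorphisms $T$ of $X$ onto a subspace of $L_p$. If there is none, put $c_p(X)=\infty$.

A partition $P$ of a countable set $B$ and a weight $W:B\to(0,1]$ define
$$
\|x\|_{P,W}=\Big(\sum_{N\in P}\Big(\sum_{b\in N}x(b)^2W(b)^2\Big)^{p/2}\Big)^{1/p}.
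$$
A *norm given by partitions and weights* is the supremum of these expressions over a nonempty family of pairs $(P,W)$. The associated space consists of all functions on $B$ of finite norm.

**The spaces $Y_n$.** Fix any sequence $(w_s)$ in $(0,1]$ tending to $0$. Put $A=\mathbb N^2$ and $w(s,t)=w_s$. For $I\subset[n]=\{1,\dots,n\}$, let $P_I$ be the partition of $A^n$ according to the values of the coordinates in $I$, and let $W_I(i_1,\dots,i_n)=\prod_{k\notin I}w(i_k)$. The norm of this pair is
$$
\|x\|_I=\Bigg(\sum_{(i_k)_{k\in I}}\bigg(\sum_{(i_k)_{k\notin I}}x(i_1,\dots,i_n)^2\prod_{k\notin I}w(i_k)^2\bigg)^{p/2}\Bigg)^{1/p}. \tag{1}
$$
The space $Y_n$ consists of the functions on $A^n$ for which $\|x\|=\max_{I\subset[n]}\|x\|_I$ is finite. Thus $Y_1$ is Rosenthal's space $X_p$ [4], and $Y_n$ is a sequence space model of Schechtman's tensor power $\bigotimes^nX_p\subset L_p$ [5].

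**What was known.** Alspach and Tong [1, Theorem 4.1] proved that $c_p(Y_n)\to\infty$. They deduced that a space normed by partitions and weights need not embed in $L_p$. Their proof has three stages.

1. They construct an auxiliary *envelope norm*.
2. They use the lower $\ell_p$ estimate for unconditional basic sequences in $L_p$ to show that an embedding of distortion $D$ makes the original and envelope norms $D^2$-equivalent.
3. They estimate both norms on a sum of $n$ blocks with staggered supports. This is carried out for $n=3$ and indicated for general $n$.

The outcome is $c_p(Y_n)\ge n^{1/(2p)}$. The later papers [2, 3] on these norms address other questions, and I know of no other proof or better bound in the literature.

**What is new.** We give a simpler proof of the following sharp form of their theorem.

> **Theorem 1.** For every $n\ge1$, $\;c_p(Y_n)=2^{n/p}$.

Section 2 proves the lower bound, and by itself is a complete proof of the Alspach–Tong theorem. It needs no auxiliary norm, no unconditionality and no bookkeeping of supports. The mixed norms (1) are evaluated only on product vectors, where they factor.

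The remaining sections are supplements. Section 3 proves the upper bound. Section 4 recovers both corollaries of [1, Theorem 4.1]. It also proves the envelope theorem [1, Theorem 3.11], with $D^2$ improved to the optimal $D$.

Two ingredients are not new. Lemma 2 is the classical cotype $p$ inequality for $L_p$, which also underlies the lower estimate used in [1]. The flat vector $v$ below is a block of the kind used in [4] and [1]. The simplification comes from applying the inequality directly to all $2^n$ tensor products of this vector and a unit vector.

## 2. The lower bound

**Lemma 2.** If $c_p(X)<\infty$, then for every finite family $(x_j)$ in $X$,
$$
\Big(\sum_j\|x_j\|^p\Big)^{1/p}\le c_p(X)\,\max_{\pm}\Big\|\sum_j\pm x_j\Big\|.
$$

*Proof.* Let $\mathbb E$ denote the average over all choices of signs. Since $p\ge2$, any real numbers $a_j$ satisfy
$$
\sum_j|a_j|^p\le\Big(\sum_ja_j^2\Big)^{p/2}=\Big(\mathbb E\Big|\sum_j\pm a_j\Big|^2\Big)^{p/2}\le\mathbb E\Big|\sum_j\pm a_j\Big|^p.
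$$
Let $T:X\to L_p$ be linear with $\|x\|\le\|Tx\|_p\le D\|x\|$. Take $a_j=(Tx_j)(t)$ and integrate in $t$:
$$
\sum_j\|x_j\|^p\le\sum_j\|Tx_j\|_p^p\le\mathbb E\Big\|T\sum_j\pm x_j\Big\|_p^p\le D^p\max_\pm\Big\|\sum_j\pm x_j\Big\|^p.
$$
The infimum of the possible values of $D$ is $c_p(X)$. ∎

**Proof that $c_p(Y_n)\ge2^{n/p}$.** We may assume $c_p(Y_n)<\infty$. Fix $0<\varepsilon<1$. Let $e_{(s,t)}$ be the unit vectors on $A$, and put
$$
u=e_{(s,1)},\qquad v=\frac1{w_1\sqrt m}\sum_{t=1}^me_{(1,t)}.
$$
For $s$ and $m$ large enough,
$$
\begin{aligned}
\|u\|_p&=1,&\qquad \|wu\|_2&=w_s\le\varepsilon,\\
\|v\|_p&=w_1^{-1}m^{1/p-1/2}\le\varepsilon,&\qquad \|wv\|_2&=1.
\end{aligned} \tag{2}
$$

For a product $(y_1\otimes\dots\otimes y_n)(i_1,\dots,i_n)=y_1(i_1)\cdots y_n(i_n)$, the sums in (1) factor:
$$
\|y_1\otimes\dots\otimes y_n\|_I=\prod_{k\in I}\|y_k\|_p\prod_{k\notin I}\|wy_k\|_2. \tag{3}
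$$
For each $J\subset[n]$, let $x_J$ be the product with $y_k=u$ for $k\in J$ and $y_k=v$ for $k\notin J$. By (2), the $k$th factor in (3) is at most $\varepsilon$ if $k$ lies in exactly one of $I$ and $J$, and equals $1$ otherwise. Hence
$$
\|x_J\|_J=1,\qquad\|x_J\|_I\le\varepsilon\quad(I\ne J). \tag{4}
$$

So the $x_J$ are $2^n$ unit vectors of $Y_n$. By (4) and the triangle inequality, for every choice of signs,
$$
\Big\|\sum_J\pm x_J\Big\|\le\max_I\sum_J\|x_J\|_I\le1+2^n\varepsilon. \tag{5}
$$
Lemma 2 gives $2^{n/p}\le c_p(Y_n)(1+2^n\varepsilon)$. Let $\varepsilon\to0$. ∎

## 3. The upper bound

We keep track of the constant in the diagonal embedding of [1, Proposition 3.1].

Let $(g_i)_{i\in A^n}$ be independent centered Gaussian variables on $[0,1]$ with $\|g_i\|_p=1$. For square summable $(a_i)$, the sum $\sum a_ig_i$ is distributed as $(\sum a_i^2)^{1/2}$ times a single $g_i$. Its $L_p$ norm is therefore $(\sum a_i^2)^{1/2}$. Define
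$$
Tx=\Big(\sum_{i\in N}x(i)W_I(i)\,g_i\Big)_{I\subset[n],\ N\in P_I}.
$$
We regard $Tx$ as an element of a countable $\ell_p$-sum of copies of $L_p$, which is isometric to $L_p$. Then $\|Tx\|^p=\sum_I\|x\|_I^p$. This sum has $2^n$ terms, and the largest is $\|x\|^p$. Thus
$$
\|x\|\le\|Tx\|\le2^{n/p}\|x\|,
$$
which completes the proof of Theorem 1. ∎

## 4. The corollaries and the envelope theorem

Following [1], call a family of pairs *admissible* if it contains the partition into singletons with weight $1$, and the one-cell partition with some weight.

**Corollary 3** (cf. [1, Corollaries 4.2 and 4.3]).

(a) The Banach–Mazur distance from $Y_n$ to $\bigotimes^nX_p\subset L_p$ is at least $2^{n/p}$.

(b) The space $Y=(\sum_nY_n)_{\ell_p}$ is normed by an admissible family of partitions and weights, and is not isomorphic to a subspace of $L_p$.

*Proof.* Part (a) is a special case of the lower bound. Since $Y$ contains every $Y_n$ isometrically, $c_p(Y)\ge\sup_n2^{n/p}=\infty$.

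It remains to describe the norm of $Y$. View $y=(y_n)$ as a function on the disjoint union of the sets $A^n$. For each sequence of sets $I_n\subset[n]$, take the partition $\bigcup_nP_{I_n}$, with weight $W_{I_n}$ on $A^n$. Its norm is $(\sum_n\|y_n\|_{I_n}^p)^{1/p}$, and the supremum over all sequences $(I_n)$ is $\|y\|_Y$.

The choice $I_n=[n]$ gives the singletons with weight $1$. Finally, add the one-cell partition with weight $2^{-n}W_\varnothing$ on $A^n$. This does not change the supremum, because
$$
\Big(\sum_n4^{-n}\|y_n\|_\varnothing^2\Big)^{1/2}\le\sup_n\|y_n\|\le\|y\|_Y.\qquad∎
$$

Envelope norms played no role above, but the general theorem about them also follows from Lemma 2.

Let $\mathcal P$ be a family of pairs on $B$. Choose a partition $Q$ of $B$ and a pair $(P_q,W_q)\in\mathcal P$ for each $q\in Q$. Their *gluing along $Q$* is the pair whose cells are the nonempty sets $q\cap N$ with $q\in Q$ and $N\in P_q$, and whose weight equals $W_q$ on $q$. An *envelope norm* is a norm given by a family that is closed under gluing [1, Definition 3.2].

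**Proposition 4** (cf. [1, Theorem 3.11]). Let $X$ be normed by $\mathcal P$, and suppose $c_p(X)<\infty$. The family of all gluings of members of $\mathcal P$ defines an envelope norm $\|\cdot\|_{\rm env}$, and
$$
\|x\|\le\|x\|_{\rm env}\le c_p(X)\|x\|\qquad(x\in X).
$$
For each $X=Y_n$, the constant $c_p(X)$ is best possible.

*Proof.* A gluing along $Q$ of gluings along partitions $R_q$ is a single gluing along the nonempty sets $q\cap r$, where $q\in Q$ and $r\in R_q$. So the family of gluings is closed under gluing. It contains $\mathcal P$ (take $Q=\{B\}$), which gives the first inequality.

Let $(P,W)$ be a gluing along $Q$. For every finite $F\subset Q$ and all signs, $|\sum_{q\in F}\pm1_qx|\le|x|$ pointwise, so this sum has norm at most $\|x\|$. Apply Lemma 2 to $(1_qx)_{q\in F}$ and take the supremum over $F$. This gives the last inequality in
$$
\|x\|_{P,W}^p=\sum_{q\in Q}\|1_qx\|_{P_q,W_q}^p\le\sum_{q\in Q}\|1_qx\|^p\le c_p(X)^p\|x\|^p.
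$$
Hence $\|x\|_{\rm env}\le c_p(X)\|x\|$.

For optimality, take $s\ge2$ in Section 2. Then $u$ and $v$ have disjoint supports, and so do the vectors $x_J$. Put $x=\sum_Jx_J$, and take a gluing that uses $(P_J,W_J)$ on the support of $x_J$ for each $J$. By (4), $\|x\|_{\rm env}\ge2^{n/p}$, while $\|x\|\le1+2^n\varepsilon$ by (5). Let $\varepsilon\to0$. ∎

## References

Numbers of results in [1] refer to the arXiv version.

[1] D. E. Alspach and S. Tong, *Subspaces of $L_p$, $p>2$, determined by partitions and weights*, Studia Math. **159** (2003), 207–227; arXiv:math/0210228.

[2] D. E. Alspach and S. Tong, *Subspaces of $L_p$, $p>2$, with unconditional basis have equivalent partition and weight norms*, arXiv:math/0310343.

[3] I. DeFrain, M. Phillipson and S. Tong, *Classifying complemented subspaces of $L_p$ with Alspach norm*, arXiv:1004.5341.

[4] H. P. Rosenthal, *On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables*, Israel J. Math. **8** (1970), 273–303.

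[5] G. Schechtman, *Examples of $\mathcal L_p$ spaces $(1<p\ne2<\infty)$*, Israel J. Math. **22** (1975), 138–147.
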